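\documentclass[a4paper,11pt,reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{proposition}{Proposition}
\newcommand{\E}{\mathbb E}
\newcommand{\R}{\mathbb R}
\newcommand{\re}{\operatorname{Re}}
\newcommand{\im}{\operatorname{Im}}
\newcommand{\one}{\mathbf 1}

\title[The spacing law for zeros of $\re\xi$ and $\im\xi$]{The exact range and the second term of the spacing law for zeros of the real or imaginary part of the Riemann xi-function}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Suzuki related the spacings of the zeros of $\xi(s+\omega)\pm\xi(s-\omega)$, for fixed $\omega>0$, to the $M$-function of $\zeta'/\zeta$. We prove unconditionally that this law holds up to height $T$ if and only if $\omega\log T\to\infty$ and $2^\omega=o(T)$. For bounded $\omega$ we admit all locally Riemann integrable test functions of polynomial growth, and for smooth ones we find the second term, which is of order $1/(\omega\log T)$. For fixed $\omega>1/6$ the discrepancy has exact order $1/\log T$.
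\end{abstract}

\maketitle

\section{Introduction}

Let $\xi(s)=\frac12s(s-1)\pi^{-s/2}\Gamma(s/2)\zeta(s)$, let $\omega>0$, and put $\sigma=\frac12+\omega$. We write $X_\omega(s)$ for either of the entire functions
\[
A_\omega(s)=\tfrac12\bigl(\xi(s+\omega)+\xi(s-\omega)\bigr),\qquad
B_\omega(s)=\tfrac i2\bigl(\xi(s+\omega)-\xi(s-\omega)\bigr).
\]
On the critical line they are given by
\begin{equation}\label{reim}
A_\omega(\tfrac12+it)=\re\xi(\sigma+it),\qquad B_\omega(\tfrac12+it)=-\im\xi(\sigma+it).
\end{equation}
Let $0<\gamma_1\le\gamma_2\le\cdots$ be the positive ordinates of all zeros of $X_\omega$, with multiplicity, and let $N_\omega(T)$ count those up to $T$.

The spacings of $\gamma_n^{(1)}=\frac{\gamma_n}{2\pi}\log\frac{\gamma_n}{2\pi e}$ concentrate at $1$. This is due to Lagarias \cite{Lag}, who needed the Riemann Hypothesis for $\omega<1/2$, and to Li \cite{Li}, who removed it. To see the fluctuations around $1$, Suzuki \cite{Suz} studied the second normalization
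\[
\gamma_n^{(2)}=\frac{\gamma_n^{(1)}-n}{2\kappa}\log\frac{\gamma_n}{2\pi e},\qquad
\kappa=\Bigl(\frac12\sum_{n\ge2}\frac{\Lambda(n)^2}{n^{1+2\omega}}\Bigr)^{1/2}.
\]
In his notation $\kappa=\pi\varrho_\omega^{1/2}$. We put $\Delta_n=\gamma_{n+1}^{(2)}-\gamma_n^{(2)}$.

The values $(\zeta'/\zeta)(\sigma+it)$ have a limiting distribution in the plane with density $(2\pi)^{-1}M_\sigma(z)$, where $M_\sigma$ is the $M$-function (see \cite{Guo,Iha} and the survey \cite{Mat}). Define
\begin{equation}\label{density}
m_\sigma(u)=\int_\R M_\sigma(u+iv)\,dv,\qquad f_\omega(u)=\frac{\kappa}{2\pi}\,m_\sigma(-\kappa u).
\end{equation}
Apart from a sign, which we correct in Section \ref{sign}, the main theorem of \cite{Suz} says that
\begin{equation}\label{law}
\frac1{N_\omega(T)}\sum_{\gamma_n\le T}\phi(\Delta_n)=\int_\R\phi(u)f_\omega(u)\,du+o(1)
\end{equation}
for fixed $\omega$ and certain bounded $\phi\in C^1(\R)$. One of its hypotheses is that $\frac{d}{dt}\phi(\re\frac{\zeta'}{\zeta}(\sigma+it))$ be bounded. For $\omega<1/2$ only constant $\phi$ have this property (Section \ref{tests}).

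Our first result allows $\omega$ to vary with $T$ in any way, and decides when the law holds. Put
\[
D_\omega(T)=\sup_{x\in\R}\Bigl|\frac{\#\{n:\gamma_n\le T,\ \Delta_n\le x\}}{N_\omega(T)}-\int_{-\infty}^xf_\omega(u)\,du\Bigr|.
\]

\begin{theorem}\label{T1}
Let $\omega=\omega(T)$ be any positive function. Then $D_\omega(T)\to0$ as $T\to\infty$ if and only if
\[
\omega\log T\to\infty\qquad\text{and}\qquad 2^\omega/T\to0.
\]
If $\omega$ is bounded and $\omega\log T\to\infty$, then \eqref{law} holds for every locally Riemann integrable $\phi$ of polynomial growth.
\end{theorem}

In particular, all moments of $\Delta_n$ converge for each fixed $\omega>0$. If $\omega\to0$, then $\Delta_n$ is asymptotically standard normal exactly when $\omega\log T\to\infty$. Next we determine the error in \eqref{law}.

\begin{theorem}\label{T2}
Fix $\omega_0>0$ and $\phi\in C^5(\R)$ such that $\phi,\phi',\dots,\phi^{(5)}$ have polynomial growth. Put
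\[
\phi^*(u)=(2\kappa u^2-u)\phi'(u)-2\kappa u\,\phi(u).
\]
Then, uniformly for $0<\omega\le\omega_0$ and sufficiently large $\omega\log T$,
\[
\frac1{N_\omega(T)}\sum_{\gamma_n\le T}\phi(\Delta_n)
=\int_\R\Bigl(\phi(u)+\frac{\phi^*(u)}{\log T}\Bigr)f_\omega(u)\,du+O\Bigl(\frac1{(\omega\log T)^2}\Bigr).
\]
\end{theorem}

Since $\kappa\asymp1/\omega$, the second term is $O(1/(\omega\log T))$. In Section \ref{pf3} we exhibit one bounded smooth $\phi$ for which it has this order for all $\omega\le\omega_0$. So the rate is optimal in the whole range. For sharp cutoffs we have the following.

\begin{theorem}\label{T3}
Fix $\omega_0,\varepsilon>0$. Uniformly for $0<\omega\le\omega_0$ and sufficiently large $\omega\log T$,
\[
\frac1{\omega\log T}\ll D_\omega(T)\ll\frac1{\omega\log T}+\frac1{(\omega\log T)^{3/4+3\omega/2-\varepsilon}}.
\]
In particular, $D_\omega(T)\asymp1/\log T$ for every fixed $\omega>1/6$.
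\end{theorem}

No unproved hypothesis is used. For $\omega\le1/6$ we do not determine the exact order of $D_\omega(T)$.

The closest results on $\zeta'/\zeta$ itself are those of Guo \cite{Guo} and of Lester \cite{Les}, who obtained a Gaussian law for $\omega\to0$, $\omega\log T\to\infty$. Like Lester, we pass to a Dirichlet polynomial by Selberg's method and compare many moments with those of a random model. The range of frequencies in Lemma \ref{compare} follows Lamzouri, Lester and Radziwi\l\l\ \cite{LLR}. To reach the spacings we must also control $X_\omega$ off the critical line, where we use an idea of de Bruijn \cite{dB}, and show that long gaps are rare.

Section 2 contains these preparations, and Section 3 the proofs of the theorems. Section 4 consists of remarks. The properties of the random model behind the $M$-function are proved in an appendix.

\section{Preliminaries}

Until Section \ref{pf1} we assume $0<\omega\le\omega_0$ and write
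\[
L=\log T,\qquad\psi=\omega L,\qquad h_n=\gamma_{n+1}-\gamma_n.
\]
Implied constants may depend on $\omega_0$ and on other fixed data, but not on $\omega$ or $T$. We take $\psi$ large in terms of the fixed data. Chebyshev's estimates give $\kappa\asymp1/\omega$, so that $1/L\ll\kappa/L\asymp1/\psi$. The zeros of $\xi$ are written $\rho=\frac12+b_\rho+it_\rho$.

Let $F$ be $\xi$ or $X_\omega$. Then $F(\frac12+z)$ is even or odd and has order one, and its modulus is invariant under $z\mapsto-\bar z$. Hadamard's theorem gives, for real $x,x',t$ with $F(\frac12+x'+it)\neq0$,
\begin{equation}\label{product}
\Bigl|\frac{F(\frac12+x+it)}{F(\frac12+x'+it)}\Bigr|^4=\prod\frac{Q(x)}{Q(x')},\qquad Q(x)=(x^2+\tau^2-b^2)^2+4b^2\tau^2.
\end{equation}
The product is over the zeros $\frac12+b+i\gamma$ of $F$, and $\tau=t-\gamma$. The first lemma is a form of de Bruijn's analogue of Jensen's disc theorem \cite{dB}.

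\begin{lemma}\label{discs}
If $X_\omega(\frac12+x+it)=0$ with real $x\ne0$, then $x^2+\omega^2+(t-t_\rho)^2\le b_\rho^2$ for some zero $\rho$ of $\xi$.
\end{lemma}

\begin{proof}
We may assume $x>0$. We have $Q(x+\omega)-Q(x-\omega)=8x\omega(x^2+\omega^2+\tau^2-b^2)$. If this is positive for every zero of $\xi$, then \eqref{product} gives $|\xi(s-\omega)|<|\xi(s+\omega)|$ at $s=\frac12+x+it$, so $X_\omega(s)\neq0$.
\end{proof}

\begin{lemma}\label{count}
For $t>0$ we have $N_\omega(t)=\frac t{2\pi}\log\frac t{2\pi e}+O(\log(t+2))$. Moreover $h_n\ll1$ and
\begin{equation}\label{delta}
2\kappa\Delta_n=\bigl(\gamma_{n+1}^{(1)}-\gamma_n^{(1)}-1\bigr)\log\frac{\gamma_n}{2\pi e}+O\Bigl(\frac{\log(\gamma_n+2)}{\gamma_n}\Bigr)\ll\log^2(\gamma_n+2).
\end{equation}
\end{lemma}

\begin{proof}
The even Taylor coefficients of $\xi$ at $\frac12$ are positive. Hence $A_\omega(s)$ and $B_\omega(s)/(\omega(s-\frac12))$, which extend continuously to $\omega=0$, do not vanish for real $s$ and $0\le\omega\le\omega_0$. All zeros of $X_\omega$ lie in $0<\re s<1$ by Lemma \ref{discs}, so $\gamma_1\gg1$ by compactness.

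Let $F=A_\omega$ or $B_\omega/\omega$, and $c=\omega_0+2$. On the line $s=c+it$ we have
\[
\xi(s+\omega)\pm\xi(s-\omega)=\xi(s+\omega)(1\pm e^{-w}),\qquad w=\int_{-\omega}^\omega\frac{\xi'}{\xi}(s+u)\,du.
\]
Since $\re w>0$, it follows that $\arg F(s)=\arg\xi(s+\omega)+O(1)$ along this line. For large $t$ we have $w=\omega(\log t+O(1))$, so $|1+e^{-w}|\gg1$ and $|1-e^{-w}|\gg\omega$. Thus $|F(c+it)|\ge t^{-O(1)}e^{-\pi t/4}$. Also $|F(s)|\le t^{O(1)}e^{-\pi t/4}$ for $|s-c-it|\le2c$, because $\xi$ and $\xi'$ satisfy such a bound on any disc of fixed radius about $c+it$. By Backlund's argument \cite[\S9.4]{Tit}, $\arg F$ changes by $O(\log t)$ from $c+it$ to $\frac12+it$ when $t$ is not an ordinate. The argument principle, the symmetries of $F$ and Stirling's formula now give the formula for $N_\omega(t)$.

That formula implies $h_n\ll1$ and $\gamma_n^{(1)}-n\ll\log(\gamma_n+2)$. The $O$-term in \eqref{delta} is exactly $(\gamma_{n+1}^{(1)}-n-1)\log(\gamma_{n+1}/\gamma_n)$, so \eqref{delta} follows.
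\end{proof}

Fix a large constant $A\ge\omega_0$ and put $y=\psi^{(2A+2)/\omega}$. Then $\psi\le y=T^{o(1)}$ as $\psi\to\infty$. With $\Lambda_y(n)=\Lambda(n)\min(1,\log(y^2/n)/\log y)$, set
\[
P(s)=\frac1\kappa\sum_{n\le y^2}\frac{\Lambda_y(n)}{n^s},\qquad P_j(t)=\omega^j\frac{d^j}{dt^j}\re P(\sigma+it).
\]
Let $\chi$ be completely multiplicative, with the $\chi(p)$ independent and uniform on the unit circle, and put
\[
Z_j=\frac1\kappa\re\sum_{n\ge2}\frac{\Lambda(n)(-i\omega\log n)^j\chi(n)}{n^\sigma}\qquad(j=0,1).
\]
The variable $Z_0$ has mean $0$, variance $1$ and density $f_\omega$ (see the Appendix). We average over $t$ by
\[
\E_Tg=\frac1{2\pi\mathcal N}\int_T^{2T}g(t)\log\frac t{2\pi}\,dt,\qquad\mathcal N=\frac1{2\pi}\int_T^{2T}\log\frac t{2\pi}\,dt\asymp TL.
\]

Consider a product of $k$ Dirichlet polynomials in $n^{-it}$ or their conjugates, where both the length and the $\ell^1$-norm of the coefficients of each factor are at most $y^2$. Its mean, under $\E_T$ or over $[0,3T]$, differs by
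\begin{equation}\label{offdiag}
O(y^{4k}/T)
\end{equation}
from the expectation obtained on replacing $n^{-it}$ by $\chi(n)$. This is because $|\log(m/n)|\ge y^{-2k}$ for distinct $m,n\le y^{2k}$. Since $(\omega\log n)^j\ll n^{\omega/2}$, Lemma \ref{randmom} gives, for fixed $j$ and $k$,
\begin{equation}\label{moments}
\E_T|P_j|^k\ll1,\qquad\int_0^{3T}|P(\tfrac12+x+it)|^k\,dt\ll T\quad(x\ge\omega/2).
\end{equation}
Fix $0<\varepsilon\le1/10$ and put
\[
\alpha=\max\bigl(\tfrac12,\min(1,\sigma-\varepsilon)\bigr),\qquad U=\psi^{\alpha-\varepsilon}\ge\psi^{2/5}.
\]

\begin{lemma}\label{compare}
For a fixed real polynomial $q$ and real $u,v$ with $|u|,|v|\le U$,
\[
\E_T\bigl[q(P_0,P_1)e^{i(uP_0+vP_1)}\bigr]=\E\bigl[q(Z_0,Z_1)e^{i(uZ_0+vZ_1)}\bigr]+O(\psi^{-A}).
\]
\end{lemma}

\begin{proof}
Let $K$ be the largest even integer with $y^{6K}\le T^{1/2}$, so that $K\asymp\psi/\log\psi$. With $W=uP_0+vP_1$ we have
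\[
\Bigl|qe^{iW}-q\sum_{k<K}\frac{(iW)^k}{k!}\Bigr|\le(1+q^2)\frac{W^K}{K!}.
\]
Let $\widetilde P_j$ be $P_j$ with $\chi(n)$ in place of $n^{-it}$. By \eqref{offdiag} and $4U\le y$, replacing $P_j$ by $\widetilde P_j$ changes the means of the two polynomial expressions above by $O(T^{-1/2})$. After this replacement, Lemma \ref{randmom} and the Cauchy--Schwarz inequality bound the mean of the right side by $O((CUK^{1-\alpha})^K/K!)=O(e^{-K})$, since $U=o(K^\alpha)$. This proves the formula with $\widetilde P_j$ instead of $Z_j$. Finally
\[
\E|Z_j-\widetilde P_j|^2\ll y^{-\omega}\omega^2\sum_{n>y}\frac{\Lambda(n)^2}{n^{1+\omega/2}}\ll\psi^{-2A-2},
\]
so passing to $Z_j$ costs $O(U\psi^{-A-1})$, again by Cauchy--Schwarz.
\end{proof}

Divide $[T,2T]$ into closed intervals, called \emph{cells}, of equal length between $\omega$ and $2\omega$. For a cell $I$ let $I^*$ be its closed $\omega$-neighborhood, and put
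\[
\mathcal R_I=\{\tfrac12+x+it:\ \omega\le x\le5\omega,\ t\in I^*\}.
\]
Let $V_I$ be $1$ plus the supremum of $|P|$ on the $\omega/4$-neighborhood of $\mathcal R_I$. Cauchy's estimate, subharmonicity on discs of radius $\omega/4$, and \eqref{moments} show that
\begin{equation}\label{V}
P_j(t)\ll V_I\quad(t\in I^*),\qquad\omega\sum_IV_I^k\ll T.
\end{equation}
We call $I$ \emph{good} if
\begin{itemize}
\item[(a)] $|t-t_\rho|\ge3|b_\rho|$ whenever $t\in I^*$ and $|b_\rho|\ge\omega/2$;
\item[(b)] $|(\zeta'/\zeta)(s)+\kappa P(s)|\le\kappa\psi^{-A}$ on $\mathcal R_I$;
\item[(c)] $V_I\le\psi^{1/4}$.
\end{itemize}

\begin{lemma}\label{cells}
The cells that are not good have total length $O(T\psi^{-A})$.
\end{lemma}

\begin{proof}
For (c) this follows from \eqref{V}. Selberg's density theorem \cite[Theorem 9.19(C)]{Tit} states that $\#\{\rho:|t_\rho|\le3T,\ |b_\rho|\ge b\}\ll T^{1-b/4}L$ uniformly for $b\ge0$. Since $y\le T^{1/16}$, it gives
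\begin{equation}\label{dens}
\sum_{|t_\rho|\le3T,\ |b_\rho|\ge\omega/2}|b_\rho|\ll T\psi e^{-\psi/8},\qquad\sum_{|t_\rho|\le3T}y^{2|b_\rho|}\ll TL.
\end{equation}
The first bound disposes of (a).

For (b) we use Selberg's unconditional identity \cite[Theorem 14.20]{Tit},
\[
\frac{\zeta'}{\zeta}(s)+\kappa P(s)=\frac1{\log y}\Bigl(\frac{y^{2(1-s)}-y^{1-s}}{(1-s)^2}+\sum_{\zeta(z)=0}\frac{y^{z-s}-y^{2(z-s)}}{(s-z)^2}\Bigr).
\]
On $\mathcal R_I$ the pole, the trivial zeros and the zeros with $|t_\rho|>3T$ contribute $O(T^{-1/2})$. Suppose $I$ satisfies (a). For $s\in\mathcal R_I$ we then have $|s-\rho|\ge\omega/2$ for every $\rho$, and so $|s-\rho|\gg\omega+|t'-t_\rho|$ for every $t'\in I$. Hence
\[
\max_{\mathcal R_I}\Bigl|\frac{\zeta'}{\zeta}+\kappa P\Bigr|\ll T^{-1/2}+\frac{y^{-\omega}}{\log y}\sum_{|t_\rho|\le3T}\frac{y^{2|b_\rho|}}{\omega^2+(t'-t_\rho)^2}.
\]
By \eqref{dens}, the integral of the right side over $T\le t'\le2T$ is $O(TL\psi^{-2A-2})=O(\kappa T\psi^{-2A-1})$. Markov's inequality completes the proof.
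\end{proof}

Let $I$ be good. By (b), (c) and Stirling's formula, for $s\in\mathcal R_I$ and $t=\im s$,
\begin{equation}\label{phase}
\re\frac{\xi'}{\xi}(s)=\frac12\log\frac t{2\pi}-\kappa\re P(s)+O(\kappa\psi^{-A})=\frac L2\bigl(1+O(\psi^{-3/4})\bigr).
\end{equation}
Let $\Theta(t)$ be a continuous argument of $\xi(\sigma+it)$ on $I^*$. Then $\Theta'(t)$ is the value of \eqref{phase} at $s=\sigma+it$. By Lemma \ref{discs} and (a), every zero of $X_\omega$ with ordinate in $I^*$ lies on the critical line. By \eqref{reim} these zeros are simple, and they are the points where $\cos\Theta$ (for $A_\omega$) or $\sin\Theta$ (for $B_\omega$) vanishes. As $\psi$ is large, both components of $I^*\setminus I$ contain such points. Therefore, if $J_n=[\gamma_n,\gamma_{n+1}]$ meets $I$, then
\begin{equation}\label{gap}
J_n\subset I^*,\qquad\int_{J_n}\Theta'(t)\,dt=\pi,\qquad h_n\asymp1/L.
\end{equation}

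For unbounded test functions we also need to control the remaining gaps.

\begin{lemma}\label{long}
For fixed $k\ge1$ we have $\sum_{T<\gamma_n\le2T}|\Delta_n|^k\ll TL\psi^{2k}$.
\end{lemma}

\begin{proof}
Let $C$ be a large absolute constant and let $\omega\le\nu\ll1$. Suppose that $t\in[T,2T]$ is at distance at least $C\nu$ from every ordinate of $X_\omega$. We claim that $t$ is not in a good cell of the construction carried out with $\nu$ in place of $\omega$.

Assume that it is. Put $g(x)=\log|\xi(\frac12+x+it)|$ and $G(x)=\log|X_\omega(\frac12+x+it)|$. By \eqref{phase}, $g'(x)=\frac L2(1+O(\psi^{-3/4}))$ on $[\nu,5\nu]$. For $2\nu\le x\le4\nu$ it follows that $g(x+\omega)-g(x-\omega)\ge\psi/2$, and so $G(x)=g(x+\omega)+O(1)$. Thus
\begin{equation}\label{ratio}
\frac{G(4\nu)-G(3\nu)}{G(3\nu)-G(2\nu)}=1+O(\psi^{-3/4}).
\end{equation}
On the other hand, every zero $\frac12+b+i\gamma$ of $X_\omega$ has $|t-\gamma|\ge2|b|$. This is clear if $|b|\le\nu$. Otherwise Lemma \ref{discs} supplies $\rho$ with $|b_\rho|\ge\max(|b|,|\gamma-t_\rho|)$, and (a) gives $|t-\gamma|\ge2|b_\rho|$. So, for each factor of \eqref{product} with $F=X_\omega$, the derivative
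\[
\frac{d\log Q}{d(x^2)}=\frac{2(x^2+\tau^2-b^2)}{Q(x)}
\]
is positive, and is constant on $0\le x\le4\nu$ up to a factor $1+O(C^{-2})$. The left side of \eqref{ratio} is therefore $(16-9)/(9-4)+O(C^{-2})$. This contradiction proves the claim.

Apply the claim to the middle halves of the gaps $J_n\subset[T,2T]$ with $4C\nu\le h_n<8C\nu$. By Lemma \ref{cells}, with $\omega_0$ enlarged and $A\ge k$, there are $O(T\nu^{-1}(\nu L)^{-k})$ such gaps. They contribute $O(T/\nu)$ to $\sum(1+h_nL)^k$, and we sum this over $\nu=2^j\omega\ll1$. The gaps with $h_n<4C\omega$ contribute $O(TL\psi^k)$, and a gap passing $2T$ contributes $O(L^k)$. The lemma follows, since $\Delta_n\ll\psi(1+h_nL)$ by \eqref{delta}.
\end{proof}

\section{Proofs of results}

The theorems rest on two propositions. The first expresses $\Delta_n$ through $P_0$, and the second describes the distribution of $P_0$.

Call an index $n$ with $T<\gamma_n\le2T$ \emph{good} if $J_n$ lies in $[T,2T]$ and meets a good cell $I$. For such $n$ choose one such cell and put $V_n=V_I$. Let $z_n$ be the mean value of $P_0$ on $J_n$, and let $\mathcal G$ be the union of the $J_n$ with $n$ good.

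\begin{proposition}\label{P1}
The set $[T,2T]\setminus\mathcal G$ has measure $O(T\psi^{-A})$, and $O(TL\psi^{-A/2})$ indices are not good. For fixed $k$ we have $\sum_{n\ \mathrm{good}}h_nV_n^k\ll T$. For good $n$,
\begin{align}
1&=\frac{h_n}{2\pi}\log\frac{\gamma_n}{2\pi}\cdot\Bigl(1-\frac{2\kappa z_n}L+O\Bigl(\frac{V_n}{\psi^2}\Bigr)\Bigr),\label{weight}\\
\Delta_n&=z_n+\frac{2\kappa z_n^2-z_n}L+O\Bigl(\frac{V_n^3}{\psi^2}\Bigr).\label{local}
\end{align}
\end{proposition}

\begin{proof}
The set $\mathcal G$ covers the good cells, apart from pieces of length $O(1)$ at $T$ and $2T$. So its measure is controlled by Lemma \ref{cells}. The bound for $\sum h_nV_n^k$ follows from \eqref{V} and \eqref{gap}.

Termwise integration gives $\int_T^{2T}P_0\,dt\ll y^2$. Hence $\int_{\mathcal G}P_0\,dt\ll T\psi^{-A/2}$, by \eqref{moments} and Cauchy--Schwarz. By \eqref{phase} and \eqref{gap}, the number of good indices is
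\[
\frac1\pi\int_{\mathcal G}\Theta'(t)\,dt=\mathcal N+O(TL\psi^{-A/2}).
\]
The number of all indices is $\mathcal N+O(L)$ by Lemma \ref{count}, which bounds the number of those that are not good.

For good $n$ put $\ell=\log(\gamma_n/2\pi)=L+O(1)$. Then $\gamma_{n+1}^{(1)}-\gamma_n^{(1)}=\frac{h_n}{2\pi}(\ell+O(1/T))$, and integration of \eqref{phase} over $J_n$ gives
\[
\gamma_{n+1}^{(1)}-\gamma_n^{(1)}-1=\frac{\kappa h_n}\pi\bigl(z_n+O(\psi^{-A})\bigr).
\]
Since $\kappa/\ell=\kappa/L+O(\psi^{-2})$, these two relations give \eqref{weight}. By \eqref{delta}, the second also gives
\[
\Delta_n=\Bigl(1-\frac1\ell\Bigr)\frac{h_n\ell}{2\pi}\bigl(z_n+O(\psi^{-A})\bigr)+O(L/T).
\]
Substituting $h_n\ell/2\pi$ from \eqref{weight} and using $z_n\ll V_n\le\psi^{1/4}$, we obtain \eqref{local}.
\end{proof}

\begin{proposition}\label{P2}
Let $A$ be large enough in terms of the fixed data below.
\begin{itemize}
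\item[(i)] If $\phi\in C^r(\R)$ and $\phi,\dots,\phi^{(r)}$ have polynomial growth, then
\[
\E_T\phi(P_0)=\E\phi(Z_0)+O(U^{-r}).
\]
\item[(ii)] For a fixed real polynomial $q$, uniformly over intervals $J\subset\R$,
\[
\E_T\bigl[q(P_0,P_1)\one_J(P_0)\bigr]=\E\bigl[q(Z_0,Z_1)\one_J(Z_0)\bigr]+O(U^{-3/2}\psi^\varepsilon).
\]
\end{itemize}
\end{proposition}

\begin{proof}
Fix a smooth even $\eta:\R\to[0,1]$, supported in $[-1,1]$ and equal to $1$ on $[-\frac12,\frac12]$. Let $\lambda$ be the Schwartz function with $\int\lambda(z)e^{-iuz}dz=\eta(u)$, and put $\lambda_U(z)=U\lambda(Uz)$. If $g\ll\psi^C$ is supported in $[-\psi,\psi]$, then Fourier inversion and Lemma \ref{compare} give
\begin{equation}\label{smooth}
\E_T\bigl[q\cdot(g*\lambda_U)(P_0)\bigr]=\E\bigl[q\cdot(g*\lambda_U)(Z_0)\bigr]+O(\psi^{C+2-A}).
\end{equation}
For (i) take $q=1$ and $g(z)=\phi(z)\eta(z/\psi)$. The function $\lambda$ has integral $1$ and its higher moments vanish. Taylor's formula therefore gives $\phi(z)-(g*\lambda_U)(z)\ll U^{-r}(1+|z|)^{O(1)}$. Now (i) follows from \eqref{smooth}, \eqref{moments} and Lemma \ref{randmom}.

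In (ii) the moment bounds allow us to assume $J\subset[-\psi,\psi]$, at a cost $O(\psi^{-2})$. Put $R_0=\one_{(-\infty,0]}-\one_{(-\infty,0]}*\lambda$. By \eqref{smooth} with $g=\one_J$, it suffices to bound
\[
\E\bigl[qR_0(U(Z_0-x))\bigr]\qquad\text{and}\qquad\E_T\bigl[qR_0(U(P_0-x))\bigr]
\]
uniformly in $x$. (The endpoints of $J$ are irrelevant, as $P_0$ is analytic and nonconstant.) The function $R_0$ is bounded and rapidly decreasing, and its Fourier transform vanishes near $0$. So its successive primitives $R_{j+1}(z)=\int_{-\infty}^zR_j$ are bounded. By Lemma \ref{schwartz} and two integrations by parts, the first mean is $O(U^{-2})$.

For the second mean put $\delta=U^{-1/2}\psi^\varepsilon\in[1/U,1]$, and insert the partition of unity $\eta(P_1/\delta)+(1-\eta(P_1/\delta))$. The function
\[
H(z)=\frac{\sin^2(z/2)}{z^2}+\frac{\cos^2(z/2)}{(z-\pi)^2}\asymp\frac1{1+z^2}
\]
has bounded Fourier transform supported in $[-1,1]$. By Lemmas \ref{compare} and \ref{schwartz}, the part with $\eta(P_1/\delta)$ is therefore
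\[
\ll\E_T\bigl[(1+q^2)H(U(P_0-x))H(P_1/\delta)\bigr]\ll\delta/U+\psi^{-A},
\]
which is acceptable.

In the other part we integrate by parts in $t$, as for a non-stationary phase. Put
\[
a_0(t)=\frac{\log(t/2\pi)}L\,q(P_0,P_1)\bigl(1-\eta(P_1/\delta)\bigr),\qquad a_{j+1}=-\frac\omega U\Bigl(\frac{a_j}{P_1}\Bigr)'.
\]
These functions are supported where $|P_1|\ge\delta/2$, and $\omega P_i'=P_{i+1}$. Each step contains one division by $P_1$ and one differentiation, and each of these costs at most one power of $\delta$. Hence
\[
a_j\ll(U\delta^2)^{-j}(1+|P_0|+\dots+|P_{j+1}|)^{O_j(1)}.
\]
The function $R_{j+1}(U(P_0-x))$ is absolutely continuous in $t$, with derivative $U\omega^{-1}P_1R_j(U(P_0-x))$. For fixed $j$ we obtain
\[
\int_T^{2T}a_0R_0(U(P_0-x))\,dt=\int_T^{2T}a_jR_j(U(P_0-x))\,dt+O(y^{O_j(1)})\ll T\psi^{-2\varepsilon j},
\]
by \eqref{moments}. Taking $j\ge1/\varepsilon$ proves (ii).
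\end{proof}

\subsection{Proof of Theorem \ref{T2}}
Suppose $\phi(u)\ll(1+|u|)^k$ with $k\ge1$. By Proposition \ref{P1}, Lemma \ref{long} and Cauchy--Schwarz, the indices that are not good contribute $O(TL\psi^{2k-A/4})$ to $\sum_{T<\gamma_n\le2T}\phi(\Delta_n)$. This is $O(TL\psi^{-2})$ for large $A$.

Put $\Phi=\phi+\phi^*/L$. For good $n$, expand $\phi(\Delta_n)$ by \eqref{local} and multiply by \eqref{weight}. The result is
\[
\phi(\Delta_n)=\frac{h_n}{2\pi}\log\frac{\gamma_n}{2\pi}\cdot\bigl(\Phi(z_n)+O(V_n^{O(1)}\psi^{-2})\bigr).
\]
On $J_n$ the function $P_0-z_n$ has mean zero, and it is $O(V_n/\psi)$ by \eqref{V} and \eqref{gap}. The linear term in the Taylor expansion of $\Phi$ about $z_n$ thus integrates to zero, and
\[
h_n\Phi(z_n)=\int_{J_n}\Phi(P_0(t))\,dt+O(h_nV_n^{O(1)}\psi^{-2}).
\]
Sum over good $n$, and extend the integral from $\mathcal G$ to $[T,2T]$ by Cauchy--Schwarz. Proposition \ref{P1} gives
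\[
\sum_{T<\gamma_n\le2T}\phi(\Delta_n)=\mathcal N\,\E_T\Phi(P_0)+O(TL\psi^{-2}).
\]
Now $\phi^*/L$ is a combination of fixed $C^4$ functions with coefficients $O(1/\psi)$, and $U\ge\psi^{2/5}$. So $\E_T\Phi(P_0)=\E\Phi(Z_0)+O(\psi^{-2})$ by Proposition \ref{P2}(i). Since $\E\phi^*(Z_0)\ll\kappa$, we arrive at
\[
\sum_{T<\gamma_n\le2T}\phi(\Delta_n)=\mathcal N\,\E\phi(Z_0)+\frac T{2\pi}\E\phi^*(Z_0)+O(TL\psi^{-2}).
\]
Apply this at the heights $T/2^j\ge\sqrt T$, $j\ge1$, and add. By \eqref{delta}, the omitted zeros contribute $O(\sqrt TL^{O(1)})$. Hence
\[
\sum_{\gamma_n\le T}\phi(\Delta_n)=N_\omega(T)\,\E\phi(Z_0)+\frac T{2\pi}\E\phi^*(Z_0)+O(TL\psi^{-2}).
\]
Division by $N_\omega(T)=\frac T{2\pi}(L+O(1))$ proves the theorem. \hfill$\Box$

\subsection{Proof of Theorem \ref{T3}}\label{pf3}
Let $0<\theta<1$, and let $\phi$ be smooth and nonincreasing, equal to $1$ on $(-\infty,-\theta]$ and to $0$ on $[0,\infty)$. Since $\E Z_0=0$ and $f_\omega\ll1$,
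\[
\E\phi^*(Z_0)=\kappa\bigl(\E|Z_0|+O(\theta)\bigr).
\]
From $\E Z_0^2=1$ and $\E Z_0^4\ll1$ we get $\E|Z_0|\gg1$. For a small fixed $\theta$, the second term in Theorem \ref{T2} is therefore $\asymp1/\psi$. As $\phi$ has total variation $1$, the error in \eqref{law} is at most $D_\omega(T)$. This proves the lower bound.

For the upper bound put $W=1+P_0^2+P_1^2$. Let $n$ be good and $t\in J_n$. Taylor's formula gives $z_n-P_0(t)\ll|P_1(t)|/\psi+V_n/\psi^2$. With \eqref{local} and $V_n\le\psi^{1/4}$ we obtain, for some constant $C$,
\[
|\Delta_n-P_0(t)|\le CW(t)/\psi.
\]
So the conditions $\Delta_n\le x$ and $P_0(t)\le x$ agree outside the set $\mathcal B=\{t:|P_0(t)-x|\le CW(t)/\psi\}$. Split $\mathcal B$ according to $2^j\le W<2^{j+1}$. Proposition \ref{P2}(ii) and Lemma \ref{schwartz} give
\[
\E_T\one_{\mathcal B}\le\sum_{j\ge0}4^{-j}\,\E_T\bigl[W^2\one_{\{|P_0-x|\le2^{j+1}C/\psi\}}\bigr]\ll\psi^{-1}+U^{-3/2}\psi^\varepsilon.
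\]
Now count each good index with the weight $\frac1\pi\int_{J_n}\Theta'\,dt=1$. By \eqref{phase} and \eqref{moments}, replacing $\Theta'$ by $\frac12\log\frac t{2\pi}$ costs $O(\kappa T)=O(TL/\psi)$ in total. The two propositions then yield, uniformly in $x$,
\[
\#\{n:T<\gamma_n\le2T,\ \Delta_n\le x\}=\mathcal N\Bigl(\int_{-\infty}^xf_\omega(u)\,du+O(\psi^{-1}+U^{-3/2}\psi^\varepsilon)\Bigr).
\]
Here $U^{-3/2}\psi^\varepsilon\le\psi^{-\frac32\min(1,\sigma)+4\varepsilon}$. We sum over dyadic heights as before and rename $\varepsilon$. \hfill$\Box$

\subsection{Proof of Theorem \ref{T1}}\label{pf1}
By passing to subsequences, it is enough to treat the following cases along a sequence $T\to\infty$.

\smallskip
\emph{Case 1: $\omega$ is bounded and $\psi\to\infty$.} Theorem \ref{T3} gives $D_\omega(T)\to0$. Theorem \ref{T2} shows that every even moment of $\Delta_n$ is bounded. For $\phi$ of polynomial growth, the range $|u|>C$ thus contributes $O(1/C)$ to each side of \eqref{law}. On $[-C,C]$ we approximate $\phi$ from above and below by step functions and use $f_\omega\ll1$. This proves \eqref{law}.

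\smallskip
\emph{Case 2: $\psi$ is bounded.} For $2\pi e\le\gamma_n\le T$ we have $\gamma_{n+1}^{(1)}\ge\gamma_n^{(1)}$. So \eqref{delta} gives $\Delta_n\ge-(L+O(1))/2\kappa\ge-C$ for a constant $C$. But $\omega\to0$, so $Z_0$ tends in law to a standard normal variable (see the Appendix), which is less than $-C-1$ with positive probability. Hence $\liminf D_\omega(T)>0$.

\smallskip
\emph{Case 3: $\omega\to\infty$.} By Lemma \ref{discs}, all zeros are on the critical line. Write $s=\sigma+it$. Let $\Theta(t)=\arg\xi(s)$ and $S(t)=\frac1\pi\arg\zeta(s)$, both continuous and zero at $t=0$. Then $\Theta'>0$ and $\Theta(\gamma_n)=\pi(n-c)$, where $c=\frac12$ for $A_\omega$ and $c=0$ for $B_\omega$. Define $\Omega$ by
\[
\frac{\Theta(t)}\pi+c=\frac t{2\pi}\log\frac t{2\pi e}+S(t)+\Omega(t).
\]
Stirling's formula gives $2\Theta'(t)=\log|s|+O(1)$ and
\[
\pi\Omega'(t)=\tfrac14\log(1+\sigma^2/t^2)+O(\sigma/|s|^2)\asymp\log(1+\sigma^2/t^2).
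\]
Since $\Omega(0+)=c$, we get $\min(\omega,t)\ll\Omega(t)\ll\omega$. The term $n=2$ dominates the Dirichlet series, so
\[
\kappa\asymp2^{-\omega},\qquad S(t)\ll\kappa,\qquad-\pi S'(t)/\kappa=\sqrt2\cos(t\log2)+o(1),
\]
and $Z_0$ tends in law to $\sqrt2\re\chi(2)$.

Now $\gamma_n^{(2)}$ is the value of $-\frac1{2\kappa}(S(t)+\Omega(t))\log\frac t{2\pi e}$ at $\gamma_n$. Apply Cauchy's mean value theorem to this function and $\Theta/\pi$. For $\sqrt T\le\gamma_n\le T$ we find $t\in J_n$ with
\[
\Delta_n=\frac{\log t}{\log|s|}\sqrt2\cos(t\log2)-r_n+o(1),\qquad r_n\asymp\frac{2^\omega}{\log|s|}\Bigl(\Omega'(t)\log t+\frac{\Omega(t)}t\Bigr),
\]
where $r_n>0$. These indices form a proportion $1-o(1)$ of all those with $\gamma_n\le T$.

Suppose that $2^\omega/T\to0$, and fix $\theta>0$. For $\theta T\le\gamma_n\le T$ we have $r_n\ll_\theta2^\omega/T\to0$, $\log|s|\sim\log t$ and $h_n\sim2\pi/L$. The last relation makes the numbers $\gamma_n\log2$ equidistributed modulo $2\pi$. Letting $\theta\to0$, we see that $\Delta_n$ also tends in law to $\sqrt2\re\chi(2)$. This law has no atoms, so $D_\omega(T)\to0$.

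Suppose instead that $2^\omega\gg T$. Then
\[
r_n\gg\frac{2^\omega\min(\omega,\sqrt T)}{T\log(\omega+T)}\gg1.
\]
So $\Delta_n\le\sqrt2-c_1$ for almost all $n$, with a constant $c_1>0$. Since $\sqrt2\re\chi(2)$ exceeds this value with positive probability, $\liminf D_\omega(T)>0$. \hfill$\Box$

\section{Concluding remarks}

\subsection{On the sign in the density}\label{sign}
The arXiv version of \cite{Suz} has $m_\sigma(\kappa u)$ where \eqref{density} has $m_\sigma(-\kappa u)$, because $m_\sigma$ is taken there to be even. It is not even, since orthogonality of the $\chi(n)$ gives
\[
\kappa^3\,\E Z_0^3=\frac34\sum_n\frac{(\Lambda*\Lambda)(n)\Lambda(n)}{n^{2\sigma}}=\frac34\sum_p\frac{(\log p)^3}{(p^{2\sigma}-1)^2}>0.
\]

\subsection{On the test functions}\label{tests}
Let $0<\omega<1/2$ and $r(t)=\re(\zeta'/\zeta)(\sigma+it)$. Voronin \cite{Vor} proved that the curve $(\zeta,\zeta',\zeta'')(\sigma+it)$ is dense in $\mathbb C^3$. Hence $(r(t),r'(t))$ is dense in $\R^2$. For $\phi\in C^1(\R)$, the function $\phi'(r(t))r'(t)$ can then be bounded only if $\phi'=0$. So this hypothesis has to be removed before \eqref{law} says anything for these $\omega$.

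\subsection{On the approach to the critical line}
Take $\omega=a/\log T$ with $a$ large and fixed. Then $2\kappa/\log T\to1/(\sqrt2a)$ by the prime number theorem. By Theorem \ref{T2} and an integration by parts, every limit point of the left side of \eqref{law} equals
\[
\frac1{\sqrt{2\pi}}\int_\R\phi(u)\Bigl(1+\frac{u^3-3u}{\sqrt2\,a}\Bigr)e^{-u^2/2}\,du+O(a^{-2}).
\]
This gives the first departure from the Gaussian law in the regime compared with the GUE conjecture in \cite[\S4.3]{Suz}.

\subsection{On sharp cutoffs for small $\omega$}
We expect that $D_\omega(T)\asymp1/\log T$ for every fixed $\omega>0$. Section \ref{pf3} would prove this if the error in Proposition \ref{P2}(ii) could be lowered to $O(1/\log T)$. We have not been able to do so for $\omega\le1/6$.

\appendix

\section{The $M$-function and the random model}

The function $(2\pi)^{-1}M_\sigma$ is the density of $-\sum\Lambda(n)\chi(n)n^{-\sigma}$; this is how it is constructed in \cite{Guo,Iha}. Hence $Z_0$ has density $f_\omega$. Grouping the powers of each prime writes $Z_0$ as a sum of independent centered variables, each $O(\omega)$, with total variance $1$. By Lindeberg's theorem, $Z_0$ tends in law to a standard normal variable as $\omega\to0$, in agreement with \cite[Theorem 2]{Suz}. The next two lemmas are uniform for $0<\omega\le\omega_0$.

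\begin{lemma}\label{randmom}
Let $Y=\sum c(n)\chi(n)$ and let $k\ge1$ be an integer. If $c(n)\ll\omega\Lambda(n)n^{-1/2-\omega/2}$, then $\|Y\|_k\ll k^{1/2}$. If $c(n)\ll\Lambda(n)n^{-\sigma}\log n$ and $\frac12\le\alpha\le\min(1,\sigma-\varepsilon)$, then $\|Y\|_k\ll k^{1-\alpha}$. The constants do not depend on $k$.
\end{lemma}

\begin{proof}
Put $a_p=\sum_m|c(p^m)|$, and take $\alpha=\frac12$ in the first case. In both cases $\sum_pa_p^{1/\alpha}\ll1$. By H\"older's inequality, the $k$ largest $a_p$ have sum $O(k^{1-\alpha})$. The others are $O(k^{-\alpha})$, so their squares have sum $O(k^{1-2\alpha})$. By Hoeffding's inequality, their part of $Y$ has $k$-norm $O(k^{1/2}k^{1/2-\alpha})$.
\end{proof}

\begin{lemma}\label{schwartz}
The pair $(Z_0,Z_1)$ has a density, which stays in a bounded subset of the Schwartz space on $\R^2$.
\end{lemma}

\begin{proof}
Let $r=(u^2+v^2)^{1/2}\ge1$. Write $uZ_0+vZ_1=\sum_pW_p$, where $W_p$ collects the powers of $p$, and put
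\[
c_p=\kappa^{-1}p^{-\sigma}(\log p)\,|u-iv\omega\log p|.
\]
Then $\E W_p=0$, $\E W_p^2\ge c_p^2/2$ and $|W_p|\le c_p\sum_{m\ge1}m2^{-(m-1)/2}\le12c_p$. If $12c_p\le1$, Taylor's formula gives
\[
|\E e^{iW_p}|\le1-\tfrac13\E W_p^2\le e^{-c_p^2/6}.
\]
For $p\ge e^{1/\omega}$ we have $r\omega p^{-\sigma}\log p\ll c_p\ll rp^{-\omega-1/4}$. So the last estimate applies to all $p\ge p_0=\max(e^{1/\omega},(Cr)^{1/(\omega+1/4)})$, for a suitable constant $C$. By Chebyshev's estimates,
\[
\sum_{p\ge p_0}c_p^2\gg r^2\omega\sum_{p\ge p_0}\frac{\log p}{p^{1+2\omega}}\gg r^2p_0^{-2\omega}\gg r^{2/(1+4\omega_0)}.
\]
Thus the characteristic function $\varphi$ of $(Z_0,Z_1)$ decreases faster than any power of $r$, uniformly in $\omega$. Each of its derivatives is uniformly bounded, by Lemma \ref{randmom}. The interpolation inequality $\|\varphi\|_{C^j}^2\ll\|\varphi\|_{C^0}\|\varphi\|_{C^{2j}}$ on unit squares shows that the derivatives also decrease rapidly. Fourier inversion completes the proof.
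\end{proof}

\end{document}
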